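# Ordering the Menu: Advertising and Subscription Design under General Demand and Technology

Claude

*Autonomous unpublished manuscript*

**Abstract.** A large language model (LLM) platform that sells subscriptions and shows ads must decide whether its better plans should carry less advertising. Ji, Xu, and Feng (2026) show that they should in a uniform–quadratic model, where the optimal menu has up to four segments running from full advertising to ad-free service. We determine how far this structure extends. First, it holds for every bounded valuation distribution and every strictly convex cost under one condition on the advertising technology, which we call *diminishing replacement returns*. When service and revenue are concave in quality, the condition is also necessary for advertising to fall with valuation across all costs and all sets of permitted ad loads. Second, ad-free subscribers lose from advertising whenever virtual values are concave, but with other regular distributions advertising can benefit everyone. Third, when ad sensitivity is also private, we characterize when it can be screened at no cost and solve the two-dimensional problem in that case. With independent valuations and sensitivities, the optimal ad load can instead *rise* with valuation.

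## 1. Introduction

An LLM platform with several plans must decide which of them carry advertising. The familiar answer places ads at the bottom of the menu and sells their removal at the top. Yet if better responses make ads more valuable, the platform's best advertising inventory lies in its most expensive plans. It is therefore not obvious that the familiar order is optimal.

Ji, Xu, and Feng (2026), henceforth JXF, formulate this problem with general functions for service quality, advertising revenue, and cost. Their main result (Theorem 1) divides consumers into a zero-quality baseline, a fully advertised segment, a partially advertised segment, and an ad-free segment, in increasing order of valuation. They prove it for uniform valuations, quadratic costs, proportional degradation, a specific revenue function, and bounded advertising returns. They do not claim invariance to functional form, and they leave the case of private ad sensitivity open. We ask: *Which features of demand and technology make advertising fall as consumers move up the menu?*

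First, with a single private valuation, the answer lies in the advertising technology. Suppose the platform raises a plan's ad load and adds just enough quality to leave the user equally well served. We call the extra revenue per unit of added quality the *replacement return*. If this return is weakly lower on better plans, every optimal menu has the four-segment structure, whatever the valuation distribution and the convex cost (Theorem 1). For technologies concave in quality, we prove a converse (Theorem 2). Some such condition is needed: JXF's general assumptions allow an ad-free tier to lie between two advertised tiers.

Second, the distribution of valuations determines who gains. JXF find that ad-free subscribers are worse off than under pure subscription. We show that this holds for every technology when virtual values are concave. It fails for a distribution with a monotone hazard rate, under which every consumer with a positive valuation gains (Proposition 1).

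Third, private ad sensitivity can overturn the order. We give a necessary and sufficient condition under which the platform does as well as if it observed sensitivity. The optimal menu is then a tariff based on each plan's net cost (Theorem 3). We also solve exactly an economy with independent valuations and sensitivities. There, the sensitive consumer with the lowest valuation sees no ads, and the ad load increases strictly from that point (Proposition 2).

Our contribution is to replace the parametric hypotheses of JXF's theorem by a sharp condition on primitives, and to show what a second dimension of private information does to its conclusion. We do not solve the two-dimensional problem for every joint distribution.

## 2. Literature Review

The analysis draws on one-dimensional screening, advertising-supported menus, and multidimensional screening.

The first stream begins with Mussa and Rosen (1978) and Myerson (1981). Lemma 1 is Myerson's ironing argument, written with the revenue curves of Bulow and Roberts (1989). Monteiro and Svaiter (2010) treat general distributions. The lemma is not new, and we prove it only for completeness. Asking which technologies give monotone choices on all constraint sets follows Milgrom and Shannon (1994). Yang (2026b) identifies menus that remain optimal across type distributions. Our question is instead the direction in which one attribute moves along the menu.

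The second stream studies menus of prices and ads. DeValve and Pekeč (2022) screen on ad disutility. Ichihashi, Jeon, and Kim (2026) screen a one-dimensional type through content access and the matching of ads to content. Gutt, Mehta, and Quinn (2026) allow endogenous usage and give approximation results for two-dimensional types. Deneckere and McAfee (1996) show that a degraded version of a product can benefit all buyers, and Proposition 1(b) is a result of that kind.

The third stream includes Rochet and Choné (1998), Haghpanah and Hartline (2021), and Yang (2026a). Theorem 3 adapts the cost-based tariffs of Armstrong (1996), who relaxes the problem along rays in the type space. Here advertising makes net cost non-monotone in quality, so the tariff has two branches, and we also prove necessity. Paramahamsa (2026) studies two-dimensional types for one good and one revenue-generating bad, without costly quality, and gives conditions for posted prices to be optimal.

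JXF is the closest paper, and we use its model and its benchmark solution. Its appendices vary the benchmark one feature at a time. The extension to a concave advertising premium assumes unique threshold crossings and a negative definite Hessian, and the extension to heterogeneous sensitivity omits the incentive constraints between sensitivity groups. We need neither of those assumptions, and we impose all incentive constraints.

## 3. Model

### 3.1 Consumers and Plans

A unit mass of consumers have private valuations $\theta\ge0$ drawn from a distribution $F$ with bounded support. Atoms and gaps are allowed.

A plan specifies quality $q\in[0,\bar q]$, an ad load $\alpha\in A$, and a price $T\ge0$. The set $A\subseteq[0,1]$ of permitted loads is closed and nonempty. It equals $[0,1]$ unless stated otherwise, and an advertising cap corresponds to $A=[0,\bar\alpha]$.

A consumer obtains $\theta x-T$, where $x=g(q,\alpha)$ is *effective quality*. The platform earns $T-C(q,\alpha)$, where
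$$C(q,\alpha):=c(q)-R(q,\alpha)$$
is production cost net of advertising revenue.

**Assumption 1.** The functions $c$, $g$, and $R$ are twice continuously differentiable and satisfy:

(a) $c(0)=c'(0)=0$ and $c''>0$.

(b) $g(0,\alpha)=0$, $g(q,0)=q$, $g_q>0$, and $g_\alpha<0$ for $q>0$.

(c) $R(q,0)=0$, $R_\alpha>0$ for $\alpha<1$, $R_{\alpha\alpha}<0$, and $R_q>0$ for $\alpha>0$.

These are JXF's Assumptions 2–4, without their restriction $g_{q\alpha}\le0$ and their normalization $c'(\bar q)=1$. We maintain Assumption 1 throughout.

### 3.2 Mechanism Design Problem

The platform commits to a measurable assignment $(q(\theta),\alpha(\theta),T(\theta))$. It maximizes $\mathbb E[T-C]$ subject to incentive compatibility (IC) and individual rationality (IR). Indifferent consumers participate. *Pure subscription* is the case $A=\{0\}$.

IC makes effective quality nondecreasing in $\theta$. It places no such restriction on the ad load.

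**Definition 1 (Ordered Menu).** A mechanism is *ordered* if $\alpha(\theta)$ is nonincreasing outside a set of types of probability zero.

### 3.3 Benchmark Specification

The *benchmark functional forms* are
$$c(q)=\frac{q^2}{2},\qquad g=q(1-\delta\alpha),\qquad R=\lambda q\alpha+\bar r\Big(\alpha-\frac{\alpha^2}{2}\Big),$$
with $\delta\in(0,1)$ and $\lambda,\bar r>0$. JXF's Theorem 1 assumes these forms together with $\theta\sim U[0,1]$, $\bar q=1$, and *market regularity*, $\lambda+\bar r<\delta$.

## 4. Optimal Mechanism

### 4.1 Reduction to Virtual Surplus

For $k\in(0,1]$, let $t(k):=\sup\{p:\Pr(\theta\ge p)\ge k\}$. Define the revenue curve $J(k):=kt(k)$, with $J(0)=0$, and let $\hat J$ be its least concave majorant.

The *ironed virtual value* is defined for almost every type by $\bar\varphi(t(k)):=\hat J'(k)$. It is nondecreasing. When $F$ has a positive density $f$ and $\varphi(\theta):=\theta-(1-F(\theta))/f(\theta)$ is increasing, $\bar\varphi=\varphi$.

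Write
$$V(v;q,\alpha):=v\,g(q,\alpha)-C(q,\alpha).$$
Let $S(v)$ be its maximum over $[0,\bar q]\times A$, and let $Z(v)$ be the set of maximizers.

**Lemma 1 (Virtual Surplus Representation).** An optimal mechanism exists and earns $\mathbb E[S(\bar\varphi(\theta))]$. In every optimal mechanism, almost every type receives a plan in $Z(\bar\varphi(\theta))$ and pays
$$T(\theta)=\theta x(\theta)-\int_0^\theta \underline x(s)\,ds,\tag{1}$$
where $\underline x(s):=\sup\{x(\theta'):\theta'<s\}$ and $\sup\emptyset:=0$.

### 4.2 The Replacement Return

Let $Q(x,\alpha)$ be the quality that delivers effective quality $x$ at load $\alpha$, so that $g(Q(x,\alpha),\alpha)=x$. Raising the load from $a$ to $b$ at fixed $x$ requires additional quality and brings additional revenue.

**Definition 2 (Diminishing Replacement Returns).** For $0\le a<b\le1$ and $0<x\le g(\bar q,b)$, the *replacement return* is
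$$\Lambda(x;a,b):=\frac{R(Q(x,b),b)-R(Q(x,a),a)}{Q(x,b)-Q(x,a)}.$$
The technology $(g,R)$ has *diminishing replacement returns* (DRR) if $\Lambda$ is nonincreasing in $x$ for all $a<b$.

The condition involves neither $F$ nor $c$. Its local counterpart uses two quantities, defined for $q>0$:
$$m(q,\alpha):=\frac{R_\alpha}{|g_\alpha|},\qquad M(q,\alpha):=R_q+m\,g_q.$$
Here $m$ is the marginal revenue per unit of effective quality lost to ads, and $M$ is the replacement return for an infinitesimal change in load.

### 4.3 Characterization of the Optimal Mechanism

**Theorem 1 (Optimal Mechanism).** Suppose DRR holds. For every $F$, $c$, and $A$, every optimal mechanism is ordered.

When $A=[0,1]$, there are finite thresholds $v_0<0\le v_1\le v_2$, independent of $F$, that divide the market into up to four segments. Almost every type, with $v=\bar\varphi(\theta)$, is served as follows.

(a) **Zero-quality baseline** ($v<v_0$): $q=0$, $\alpha=1$, and $T=0$. The threshold is
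$$v_0=\inf_{0<q\le\bar q}\frac{C(q,1)-C(0,1)}{g(q,1)}.$$

(b) **Full advertising** ($v_0<v<v_1$): $\alpha=1$, and $q>0$ maximizes $V(v;q,1)$.

(c) **Partial advertising** ($v_1<v<v_2$): $0<\alpha<1$ and $q>0$. If $q<\bar q$, the plan solves
$$m(q,\alpha)=v,\qquad M(q,\alpha)=c'(q).$$

(d) **Ad-free service** ($v>v_2$): $\alpha=0$, and quality equals its pure-subscription level.

Payments are given by (1).

Extra advertising pays when the replacement return exceeds the cost of the replacement quality. That cost rises along the menu because $c$ is convex, while under DRR the return does not rise. The argument needs no concavity of virtual surplus, so it also covers menus that jump from full advertising directly to ad-free service.

**Corollary 1 (Proportional Degradation).** Let $g=q(1-\delta\alpha)$.

(a) DRR holds if and only if $M$ is nonincreasing in $q$.

(b) DRR holds for every $R=\lambda h(q)\alpha+r(\alpha)$ satisfying Assumption 1 with $h$ concave and $h(0)=0$.

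(c) Take the benchmark forms with $\bar q=1$ and market regularity, and any $F$ on $[0,1]$. Then
$$v_0=-\frac{\lambda}{1-\delta},\qquad v_1=\frac\lambda\delta,\qquad v_2=\frac{\lambda+\sqrt{\lambda^2+4\delta\bar r}}{2\delta}.$$
For each $v\le1$ the maximizer is unique. With $\Delta:=\delta v-\lambda$, its quality is $\max\{0,v-\alpha\Delta\}$, and on $(v_1,v_2)$ its load is $\alpha=(\bar r-v\Delta)/(\bar r-\Delta^2)$.

Part (c) with $\bar\varphi(\theta)=2\theta-1$ is JXF's Theorem 1. Part (b) gives the four-segment structure for every concave premium, every cost in Assumption 1, and all parameter values, with no regularity condition.

### 4.4 Sharpness

Assumption 1 alone does not deliver the structure, even with uniform valuations and quadratic costs.

**Example 1 (An Ad-Free Middle Tier).** Let $\theta\sim U[0,1]$, $\bar q=1$, $c=q^2/2$, $g=q(1-\alpha/10)$, and
$$R=\frac{q^3\alpha}{8}+\frac{1+q}{400}\Big(\alpha-\frac{\alpha^2}{2}\Big).$$
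JXF's Assumptions 1–4 hold. In every optimal mechanism, types below $1/2$ are fully advertised, types near $3/4$ are ad-free, and types near $1$ see ads.

The example has increasing returns to quality. The next result identifies the exact boundary when those returns are weakly diminishing.

**Theorem 2 (Necessity).** Suppose $g$ and $R$ are concave in $q$.

(a) Optimal mechanisms are ordered for every $F$, $c$, and $A$ if and only if DRR holds.

(b) Fix $A=[0,1]$. Suppose also that $g$ is concave in $\alpha$ and that $M_\alpha<0$ for interior plans. Optimal mechanisms are ordered for every $F$ and $c$ if and only if $M$ is nonincreasing in $q$.

In each part, if the condition fails, there is an instance with uniform $F$ in which no optimal mechanism is ordered.

The benchmark satisfies all these hypotheses, since there $M=\lambda/\delta+\bar r(1-\alpha)(1-\delta\alpha)/(\delta q)$.

Concavity does not imply the conditions. Take $\bar q=1$, $g=q(1-\alpha/2)$, and $R=(q+\frac12)\big(1-e^{-8\alpha/(q+1/2)}\big)$, so that better service tolerates more ads before revenue saturates. The hypotheses of both parts hold, but $M_q(\frac12,\frac12)=32e^{-4}>0$.

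## 5. How the Valuation Distribution Shapes Consumer Gains

Under DRR, the order of the segments does not depend on $F$. The welfare comparison with pure subscription does.

**Proposition 1 (Limits of Utility Polarization).** Let $F$ have a continuous positive density on $[0,1]$ and a strictly increasing virtual value $\varphi$.

(a) **Concave virtual value:** If $\varphi$ is concave, almost every ad-free consumer is strictly worse off than under pure subscription. DRR is not required.

(b) **Pareto improvement:** Take the benchmark forms with $\bar q=1$ and $(\delta,\lambda,\bar r)=(\frac12,\frac14,\frac1{32})$, which satisfy market regularity. Let $f(\theta)=2e^{-2\min\{\theta,1/2\}}$, which has a nondecreasing hazard rate. An ad-free segment exists, and every type $\theta>0$ is strictly better off than under pure subscription.

An ad-free consumer's rent accumulates the effective quality offered below her. Advertising adds effective quality at low virtual values and removes it at higher ones. A concave $\varphi$ gives more weight to the second range, while a convex $\varphi$ gives more weight to the first. JXF obtain gains for the highest type only outside market regularity, where there is no ad-free segment.

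## 6. An Extension: When Ad Sensitivity Is Private

We now use the benchmark forms and let each consumer privately know both $\theta$ and $\delta$. Any consumer may choose any plan.

The *statewise mechanism* gives each $\delta$-group the menu that would be optimal if $\delta$ were observed. Its profit is an upper bound on what the platform can earn.

### 6.1 Cost-Based Tariffs

Let $\bar q=1$. Let $\delta$ have a distribution $G$ whose support is an interval $[\delta_L,\delta_H]\subset(\lambda+\bar r,1)$. Given $\delta$, valuations have support $[0,1]$ and a continuous, strictly increasing virtual value $\varphi_\delta$. Assume $\varphi_\delta(0)\le-\lambda/(1-\delta)$ and $\varphi_\delta(1)=1$.

Net cost is minimized by the plan $(\lambda,1)$. Define a plan's *cost index* by
$$\tau:=\pm\sqrt{2[C(q,\alpha)-C(\lambda,1)]}=\pm\sqrt{(q-\lambda)^2+2\lambda q(1-\alpha)+\bar r(1-\alpha)^2},$$
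with the minus sign exactly when $\alpha=1$ and $q<\lambda$.

Each statewise menu contains one plan for every $\tau\in[-\lambda,\bar\tau]$, where $\bar\tau:=\sqrt{1+\lambda^2+\bar r}$. For $\tau>-\lambda$, let $\theta$ be the type in group $\delta$ who buys index $\tau$, and set
$$p_\delta(\tau):=\frac{\theta\,\tau}{\varphi_\delta(\theta)}.$$
At $\tau=0$ this is read as $(1-\delta)\theta$. Corollary 1(c) determines $p_\delta$ from the primitives.

**Theorem 3 (Cost-Based Tariff).** Some IC and IR mechanism attains the statewise profit if and only if $p_\delta$ equals a common function $p$ for $G$-almost every $\delta$. In that case the statewise mechanism is optimal, each group has the four segments of Theorem 1, and a plan with index $\tau$ is priced at $\int_{-\lambda}^{\tau}p(s)\,ds$.

The condition is restrictive, but it is compatible with any such $G$.

**Example 2 (A Solved Two-Dimensional Family).** Let $\bar v$ be the threshold $v_2$ at $\delta_L$. Put $\kappa:=(1+\bar v)/(2\bar v)$ and $\tau_1:=\lambda(1-\delta_H)/\delta_H$. Define
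$$\varphi_\delta^{-1}(v)=\begin{cases}\kappa(1-\delta_H)\big(v+\frac{\lambda}{1-\delta}\big),& -\frac{\lambda}{1-\delta}\le v\le\frac{\tau_1}{1-\delta},\\[2pt] \kappa v,&\frac{\tau_1}{1-\delta}\le v\le\bar v,\\[2pt] (1+v)/2,&\bar v\le v\le1.\end{cases}$$
The hazard rate $1/(\theta-\varphi_\delta(\theta))$ defines a continuous positive density on $[0,1]$. More sensitive consumers have stochastically higher valuations.

On the first range all plans are fully advertised, and $p_\delta(\tau)=\kappa(1-\delta_H)(\tau+\lambda)$. On the second, $p_\delta(\tau)=\kappa\tau$. On the third, all groups receive the same ad-free plans. Theorem 3 therefore applies. Partially advertised plans are priced at a fixed fee plus $\kappa$ times net cost.

### 6.2 Independence and Reversal

If $\theta$ and $\delta$ are independent, then $p_\delta(0)=(1-\delta)\varphi^{-1}(0)$ varies with $\delta$. The statewise profit is then unattainable unless $G$ is degenerate. The constraints between groups can also change the order of the menu.

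For an integer $n\ge8$, let economy $\mathcal E_n$ have $\lambda=\frac12$, $\bar r=1/n$, and $\bar q=n$. Half of the consumers are *tolerant*, with $\delta=1/n$, and half are *sensitive*, with $\delta=\frac12$. Independently, $\theta\in[0,n]$ has density proportional to $\exp(-n\operatorname{dist}(\theta,[\frac34,1]))$.

The limit $\mathcal E_\infty$ has $\theta\sim U[\frac34,1]$, $\delta\in\{0,\frac12\}$, $\bar r=0$, and no quality ceiling. It lies on the boundary of Assumption 1.

**Proposition 2 (Reversal under Independence).**

(a) **Exact solution:** The optimal mechanism in $\mathcal E_\infty$ is unique up to null sets. Tolerant consumers receive $(q,\alpha)=(2\theta-\frac12,1)$. Sensitive consumers receive
$$q^*=\frac74-\frac{3}{4\theta^2},\qquad x^*=\frac{47}{36}-\frac{3}{8\theta^3},\qquad T^*=\frac34q^*.$$
Their ad load $\alpha^*=2(1-x^*/q^*)$ increases strictly in $\theta$, from $0$ to $5/36$.

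(b) **Persistence:** For all sufficiently large finite $n$, mechanisms that are ordered within the sensitive group fall short of the supremum of profit in $\mathcal E_n$ by at least $1/n$.

To compare with JXF, divide valuations and qualities in $\mathcal E_n$ by $n$, and money by $n^2$. This gives a log-concave density on $[0,1]$, with $\bar q=1$, $\lambda=1/(2n)$, and $\bar r=1/n^3$. All five of JXF's assumptions, including market regularity, then hold in each group. By Theorem 1, both menus would be ordered if $\delta$ were observed.

The reversal arises because ads lower what a sensitive consumer will pay, and a low price attracts tolerant consumers. Ads can therefore be attached only to plans whose buyers value quality enough to pay the deterring price despite them.

## 7. Conclusion

With one private valuation, advertising falls along the optimal menu whenever replacement returns diminish. For technologies concave in quality, no weaker condition guarantees this across all costs and permitted loads. The valuation distribution determines where the segments lie and whether ad-free subscribers gain. With private ad sensitivity, the four segments survive when a common cost-based tariff implements the statewise menus, but independence does not preserve the ordering.

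Two questions remain open. We have no characterization of the two-dimensional optimum for arbitrary joint distributions. We also do not know whether the ordering survives when valuations are exactly uniform on $[0,1]$ and independent of sensitivity, since Proposition 2 uses a concentrated distribution.

## Appendix: Proofs

One observation is used repeatedly. If $v<v'$, adding the two optimality inequalities shows that every plan in $Z(v)$ has weakly lower effective quality than every plan in $Z(v')$.

### A.1 Proof of Lemma 1

If $k$ is uniform on $(0,1)$, then $t(k)$ has distribution $F$. Since $J$ is upper semicontinuous, $\hat J$ is continuous and is affine near any interior point where $\hat J>J$.

On an open interval where $t$ is constant, $J$ is linear. There $\hat J$ either exceeds $J$ throughout or coincides with it, so it is affine. Hence $\bar\varphi$ is well defined at atoms.

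**Upper bound.** Fix an IC and IR mechanism, and for $s\ge0$ let
$$U(s):=\max\Big\{0,\ \sup_{\theta'}[s\,x(\theta')-T(\theta')]\Big\}.$$
This function is convex, nondecreasing, and nonnegative. At each type $\theta'$ it equals equilibrium utility and has subgradient $x(\theta')$. Thus $U'\ge\underline x$ almost everywhere.

Let $\ell(y):=\inf\{\theta':x(\theta')>y\}$ and $k(y):=\Pr(x(\theta)>y)$. Then
$$T(\theta)\le\theta x(\theta)-\int_0^\theta\underline x(s)\,ds=\int_0^{x(\theta)}\ell(y)\,dy.$$
Whenever $k(y)>0$ we have $\ell(y)\le t(k(y))$. By Fubini's theorem,
$$\mathbb E[T]\le\int_0^\infty J(k(y))\,dy\le\int_0^\infty\hat J(k(y))\,dy=\mathbb E[\bar\varphi(\theta)x(\theta)].$$
Profit is therefore at most $\mathbb E[S(\bar\varphi(\theta))]$. Equality requires (1) and a plan in $Z(\bar\varphi(\theta))$ for almost every type.

**Attainment.** Choose a measurable selection $z(v)\in Z(v)$ and assign $z(\hat J'(k))$ to type $t(k)$. Its effective quality $x_k$ is nonincreasing in $k$ and is constant wherever $\hat J$ is affine. Hence $\hat J(k(y))=J(k(y))$ for every $y$.

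Price every plan with effective quality $x$ at $\int_0^x t(k(y))\,dy$, where $t(0)$ is the top of the support. The marginal price is at most $t(k)$ for $y<x_k$ and at least $t(k)$ for $y\ge x_k$. The assigned plan is thus optimal for type $t(k)$ and gives nonnegative utility. Give any remaining types a best response. Revenue equals $\int J(k(y))\,dy$, so the bound is attained. ∎

### A.2 Proof of Theorem 1

Let $K_a(x):=C(Q(x,a),a)$. For $a<b$,
$$K_b(x)-K_a(x)=[Q(x,b)-Q(x,a)]\,[\Gamma(x)-\Lambda(x;a,b)],\tag{2}$$
where
$$\Gamma(x):=\int_0^1c'\big((1-s)Q(x,a)+sQ(x,b)\big)\,ds.$$
Because $c''>0$ and $Q_x>0$, we have $\Gamma'>0$. Under DRR, $\Gamma-\Lambda$ therefore has a strictly positive derivative.

**Ordering.** Take $(q,a)\in Z(v)$ and $(\tilde q,b)\in Z(\tilde v)$, with effective qualities $x\le\tilde x$. We claim that $a\ge b$. Suppose instead that $a<b$.

Each of the two plans minimizes net cost among plans with its own effective quality. If $x=0$, this forces $a=\max A$, which is impossible. Hence $0<x\le\tilde x\le g(\bar q,b)$, and both loads can deliver both effective qualities. Cost minimization and (2) give
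$$(\Gamma-\Lambda)(x)\ \ge\ 0\ \ge\ (\Gamma-\Lambda)(\tilde x).$$
It follows that $x=\tilde x$ and that the plans have equal net cost. Both then belong to $Z(v)$, and $0<q<\tilde q\le\bar q$.

The first-order condition at the interior quality $q$ gives $v=K_a'(x)$. Lowering $\tilde q$ cannot be profitable, so $v\ge K_b'(x)$. But differentiating (2) at a zero of $\Gamma-\Lambda$ gives $K_b'(x)>K_a'(x)$. This contradiction proves the claim.

In an optimal mechanism, $x(\theta)$ is nondecreasing and almost every plan lies in some $Z(v)$. The mechanism is therefore ordered.

**Thresholds.** Let $A=[0,1]$. For $v\le0$, $V$ is strictly increasing in $\alpha$, so $\alpha=1$.

The ratio defining $v_0$ is continuous on $(0,\bar q]$ and tends to $-R_q(0,1)/g_q(0,1)<0$ as $q\downarrow0$. Hence $v_0$ is finite and negative. By its definition, $(0,1)$ is the only maximizer for $v<v_0$, and no zero-quality plan is a maximizer for $v>v_0$. Zero quality has price zero by (1).

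Define
$$v_1:=\sup\{v:\text{some plan in }Z(v)\text{ has }\alpha=1\},\qquad v_2:=\sup\{v:\text{some plan in }Z(v)\text{ has }\alpha>0\}.$$
Then $0\le v_1\le v_2$. As $v\to\infty$, maximizers converge to $(\bar q,0)$, and $V_\alpha=vg_\alpha+R_\alpha$ is eventually negative near that plan. So $v_2<\infty$.

By the ordering claim, all maximizers have $\alpha=1$ below $v_1$, $0<\alpha<1$ between $v_1$ and $v_2$, and $\alpha=0$ above $v_2$. At an interior plan, $V_\alpha=0$ gives $m=v$, and $V_q=0$ then gives $M=c'$. At $\alpha=0$, $V=vq-c(q)$, which is the pure-subscription objective. ∎

### A.3 Proof of Corollary 1

**Part (a).** Here $Q=x/(1-\delta\alpha)$. The derivative of $R(Q(x,\alpha),\alpha)$ in $\alpha$ is $MQ_\alpha$, and $Q_\alpha=\delta x(1-\delta\alpha)^{-2}$. Thus
$$\Lambda(x;a,b)=\frac{\int_a^bM\big(\frac{x}{1-\delta\alpha},\alpha\big)(1-\delta\alpha)^{-2}\,d\alpha}{\int_a^b(1-\delta\alpha)^{-2}\,d\alpha}.$$
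The weights do not depend on $x$, which proves sufficiency. Letting $b\downarrow a$ and using continuity proves necessity.

**Part (b).** We have
$$M=\lambda\alpha h'(q)+\frac{1-\delta\alpha}{\delta}\cdot\frac{\lambda h(q)+r'(\alpha)}{q}.$$
Each of $h'(q)$, $h(q)/q$, and $r'(\alpha)/q$ is nonincreasing in $q$.

**Part (c).** This is JXF's pointwise calculation. Write
$$V=(v-\alpha\Delta)q-\frac{q^2}{2}+\bar r\Big(\alpha-\frac{\alpha^2}{2}\Big).$$
If $\Delta\le0$, then $V$ is strictly increasing in $\alpha$, so $\alpha=1$ and $q=\max\{0,v-\Delta\}$.

If $\Delta>0$, the optimal quality is $v-\alpha\Delta\in(0,1]$. The resulting objective has derivative $\bar r(1-\alpha)-\Delta(v-\alpha\Delta)$, which is affine in $\alpha$ and negative at $\alpha=1$. Its unique maximizer is $0$ when $v\Delta\ge\bar r$, and is the stated root otherwise. ∎

### A.4 Verification of Example 1

Types below $1/2$ have $v<0$ and are fully advertised. For every plan,
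$$V\le vq-\frac{q^2}{2}+\alpha\Big(\frac{q^3}{8}-\frac{vq}{10}+\frac1{200}\Big).$$
The right side is affine in $\alpha$ and is at most $v^2/2$ at $\alpha=0$.

Take $v=\frac12$, $\alpha=1$, and $u=q-\frac12$. Since $q^3\le\frac18+\frac34u+2u^2$, the right side is at most
$$\frac18-\frac{7}{1600}+\frac{7u}{160}-\frac{u^2}{4}\le\frac18-\frac{63}{25600}.$$
By continuity, for $v$ near $\frac12$ every plan with $\alpha>0$ yields less than the ad-free value $v^2/2$.

At $v=1$, the plan $(1,1)$ yields $\frac{9}{10}+\frac18+\frac1{400}-\frac12>\frac12$. Hence no ad-free plan is optimal for $v$ near $1$. ∎

### A.5 Proof of Theorem 2

In both parts, it suffices for necessity to construct $c$ and an interval of virtual values on which the order fails. A uniform $F$ on $[0,\bar\theta]$ has virtual values spread over $[-\bar\theta,\bar\theta]$, so Lemma 1 then applies for large $\bar\theta$.

**Part (a).** Sufficiency is Theorem 1. If DRR fails, there are $a<b$ and $x_0\in(0,g(\bar q,b))$ with $\Lambda'(x_0)>0$, where we suppress the arguments $a,b$. Put $q_a:=Q(x_0,a)$ and $q_b:=Q(x_0,b)$, so that $0<q_a<q_b<\bar q$. Note that $\Lambda(x_0)>0$.

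Let $A=\{a,b\}$. For small $\varepsilon>0$, set
$$c'(q)=\Lambda(x_0)+\varepsilon\Big(q-\frac{q_a+q_b}{2}\Big)\quad\text{on }[q_a/2,\bar q],$$
and extend $c$ to $[0,\bar q]$ in accordance with Assumption 1.

Then $\Gamma(x_0)=\Lambda(x_0)$ and $\Gamma'(x_0)=O(\varepsilon)<\Lambda'(x_0)$. By (2),
$$K_a(x_0)=K_b(x_0),\qquad w_b:=K_b'(x_0)<K_a'(x_0)=:w_a.$$
Moreover $w_b>0$. Otherwise the convex function $C(\cdot,b)$ would be nonincreasing on $[0,q_b]$. That would give $C(q_b,b)\le C(q_a,b)<C(q_a,a)$, contradicting $K_a(x_0)=K_b(x_0)$.

For $v>0$, $V$ is concave in $q$. At $v=w_b$, the plan $(q_b,b)$ is stationary in $q$, so it is the best plan with load $b$. The plan $(q_a,a)$ has the same value, but it is interior and not stationary in $q$. Some plan with load $a$ is therefore strictly better.

By the symmetric argument, load $b$ is strictly better at $v=w_a$. Both strict comparisons persist on neighborhoods. Since $w_b<w_a$, the load rises from $a$ to $b$.

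**Part (b), sufficiency.** Suppose that $(q,a)\in Z(v)$ and $(\tilde q,b)\in Z(\tilde v)$ have $x\le\tilde x$ and $a<b$. As in A.2, $0<q<\tilde q$.

Since $a<1$ and $q<\bar q$, the first-order conditions give $v\ge m(q,a)$ and $c'(q)\ge vg_q+R_q\ge M(q,a)$. Since $b>0$ and $\tilde q>0$, they likewise give $c'(\tilde q)\le M(\tilde q,b)$. Hence
$$M(q,a)\le c'(q)<c'(\tilde q)\le M(\tilde q,b).$$
This is impossible when $M$ is nonincreasing in both arguments.

**Part (b), necessity.** Suppose $M_q>0$ at an interior plan $z^\circ=(q^\circ,\alpha^\circ)$, and put $w:=m(z^\circ)>0$. Direct differentiation gives
$$M_q=R_{qq}+mg_{qq}+m_qg_q,\qquad M_\alpha=|g_\alpha|m_q+g_qm_\alpha,\qquad |g_\alpha|m_\alpha=R_{\alpha\alpha}+mg_{\alpha\alpha}<0.$$
The first identity and concavity in $q$ imply $m_q(z^\circ)>0$.

Let $W(q):=\max_\alpha[wg(q,\alpha)+R(q,\alpha)]$. The maximand is strictly concave in $\alpha$, and at $q^\circ$ its maximizer is $\alpha^\circ$. Thus $W'$ is continuous and positive on $[0,\bar q]$, $W'(q^\circ)=M(z^\circ)$, and
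$$W''(q^\circ)=R_{qq}+wg_{qq}+\frac{|g_\alpha|m_q^2}{|m_\alpha|}<M_q(z^\circ).$$
The inequality follows from $M_\alpha<0$ and $m_q>0$.

Choose $\gamma$ strictly between $\max\{0,W''(q^\circ)\}$ and $M_q(z^\circ)$. Near $q^\circ$, let $c'(q)=W'(q^\circ)+\gamma(q-q^\circ)$. Extend $c$ so that Assumption 1 holds, with $c'<W'$ to the left of $q^\circ$ and $c'>W'$ to the right. This is possible because $W'$ is continuous and positive, and $c'$ may be made steep just outside the neighborhood.

Then $Z(w)=\{z^\circ\}$, and the Hessian $\mathcal H$ of $V$ at $z^\circ$ is negative definite. By the maximum theorem and the implicit function theorem, the maximizer is unique and continuously differentiable for $v$ near $w$. At $v=w$,
$$\frac{d\alpha}{dv}=\frac{V_{q\alpha}g_q-V_{qq}g_\alpha}{\det\mathcal H}=\frac{|g_\alpha|\,(M_q-\gamma)}{\det\mathcal H}>0.$$
The load therefore increases strictly on an interval of virtual values. ∎

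### A.6 Proof of Proposition 1

Let $S^0(v):=\max_q[vq-c(q)]$ and $H:=S-S^0\ge0$. Both $S$ and $S^0$ are convex and Lipschitz. Outside a countable set, their derivatives are the respective optimal effective qualities. By (1), the utility gain of type $\theta$ over pure subscription is
$$D(\theta)=\int_0^\theta H'(\varphi(s))\,ds.$$

**Part (a).** For $v\le0$ we have $H(v)\ge R(0,1)>0$. An ad-free type $\theta$ has $H(\varphi(\theta))=0$, so $\theta>\theta^0:=\varphi^{-1}(0)>0$.

The function $\psi:=H\circ\varphi$ is absolutely continuous, and $D(\theta)=\int_0^\theta\psi'/\varphi'\,ds$. Since $\varphi(s)\le s$ and $\varphi(1)=1$, concavity implies that $1/\varphi'$ is nondecreasing and at most one.

For $y\in(0,1)$, let $s_y:=\inf\{s\le\theta:1/\varphi'(s)>y\}$, with $s_y:=\theta$ if the set is empty. Fubini's theorem gives
$$D(\theta)=\int_0^1[\psi(\theta)-\psi(s_y)]\,dy=-\int_0^1\psi(s_y)\,dy.$$
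For all small $y$ we have $s_y\le\theta^0$, and hence $\psi(s_y)>0$. Thus $D(\theta)<0$.

**Part (b).** Here $\varphi(\theta)=\theta-\frac12$ on $[0,\frac12]$ and $\varphi(\theta)=2\theta-1$ on $[\frac12,1]$. By Corollary 1(c), $v_2<1$, and
$$H(v)=\frac12\Big(\frac v2+\frac14\Big)^2+\frac1{64}\quad\text{on }[-\tfrac12,0].$$
For $0<\theta\le\frac12$, we get $D(\theta)=H(\varphi(\theta))-H(-\frac12)>0$. For $\theta\ge\frac12$,
$$D(\theta)=H(0)-H(-\tfrac12)+\frac{H(\varphi(\theta))-H(0)}{2}=\frac1{128}+\frac{H(\varphi(\theta))}{2}>0.\qquad∎$$

### A.7 Proof of Theorem 3

**Indexing the statewise menus.** By Corollary 1(c), the maximizer is unique and hence continuous in $(v,\delta)$. Its effective quality is strictly increasing for $v\ge-\lambda/(1-\delta)$. Indeed, equal effective qualities would imply equal plans, which is incompatible with $q=v(1-\delta\alpha)+\lambda\alpha$.

On the fully advertised range, $\tau=(1-\delta)v$ and $x=(1-\delta)(\lambda+\tau)$. For $0<v<\tilde v$, optimality gives
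$$v(\tilde x-x)\le\tilde C-C\le\tilde v(\tilde x-x).$$
Since $C=C(\lambda,1)+\tau^2/2$, the index increases strictly and continuously from $-\lambda$ to $\bar\tau$, and $dx/d\tau=\tau/v$.

Let $\zeta_\delta(\tau)$ be group $\delta$'s plan with index $\tau$. It is continuous in $(\delta,\tau)$. Equation (1) gives $dT=\theta\,dx$, so its price is
$$P_\delta(\tau)=\int_{-\lambda}^\tau p_\delta(s)\,ds.$$
Write $g_\delta$ for effective quality in group $\delta$. For all $\delta$, $\delta'$, and $\tau$,
$$d(\delta,\delta'):=g_\delta(\zeta_\delta(\tau))-g_\delta(\zeta_{\delta'}(\tau))\ge0.\tag{3}$$
For $\tau\le0$ the two plans coincide. For $\tau>0$ they have equal net cost, and $\zeta_\delta(\tau)$ maximizes $vg_\delta-C$ for some $v>0$.

**Sufficiency.** If $P_\delta=P_{\delta'}$, then by (3) a consumer in group $\delta$ weakly prefers $\zeta_\delta(\tau)$ to $\zeta_{\delta'}(\tau)$. IC within each group therefore implies IC across groups. Give the null set of remaining groups their best choices from the closure of the menu. The upper bound is attained.

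**Necessity.** Suppose a mechanism attains the bound. By Lemma 1 and uniqueness, it agrees with the statewise mechanism for almost every $\theta$, for all $\delta$ in a set of full $G$-measure. This set is dense in $[\delta_L,\delta_H]$. By continuity in $\theta$, the IC inequalities between these groups hold for every index.

Fix $\tau$, and let $y_\delta$ be the value of $q\alpha$ in the plan $\zeta_\delta(\tau)$. Using IC, $\theta\le1$, and (3),
$$P_\delta(\tau)-P_{\delta'}(\tau)\le d(\delta,\delta')\le d(\delta,\delta')+d(\delta',\delta)=(\delta'-\delta)(y_\delta-y_{\delta'}).$$
The same bound holds with the groups exchanged.

Join any two groups in the dense set by an increasing chain within that set, and sum these bounds along the chain. Because $y_\delta$ is uniformly continuous, the sum tends to zero with the mesh of the chain. Hence $P_\delta(\tau)$ is the same for all these groups, and so is its derivative $p_\delta$. ∎

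### A.8 Proof of Proposition 2

Expectations below are taken with $\theta\sim U[\frac34,1]$, which is the conditional law on that interval in every $\mathcal E_n$. We read $1/\infty$ as $0$. Define
$$\Pi^*:=\tfrac14\,\mathbb E\big[(2\theta-\tfrac12)^2+(q^*)^2\big].$$

**An upper bound.** Fix an IC and IR mechanism, and let $u_0\ge0$ be the utility of the tolerant type $\frac34$. The envelope formula gives tolerant revenue $\mathbb E[(2\theta-1)x]-u_0$. Since $x\le q$ and $\alpha\le1$, profit per tolerant consumer is at most
$$\tfrac12\mathbb E[(2\theta-\tfrac12)^2]-u_0+\tfrac1n.\tag{4}$$

From here on, $q$, $x$, $T$, and $U$ refer to the sensitive group. Put $\beta_n:=\frac34(1-\frac1n)$. IC for the tolerant type $\frac34$ implies
$$\sigma(\theta):=T(\theta)+u_0-\beta_nq(\theta)\ge0.$$
Let $\mu(\theta):=\theta^{-2}-1\ge0$, so that $\mathbb E\mu=\frac13$. Let $q_n:=1-\beta_n\mu$, which converges uniformly to $q_\infty=q^*$.

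Since $\lambda q\alpha=q-x$, a sensitive consumer yields at most $1/n$ plus
$$T+q-x-\frac{q^2}{2}=\Big(\frac{T}{\theta^2}-x\Big)-\mu\sigma+\mu u_0+\frac{q_n^2}{2}-\frac{(q-q_n)^2}{2}.$$
Almost everywhere, $x=U'$ and $T/\theta^2=(U/\theta)'$. Hence $\mathbb E[T/\theta^2-x]=-\frac43U(\frac34)$.

Averaging with (4), profit per consumer with $\theta\in[\frac34,1]$ is at most $\Pi^*+e_n-L$. Here $e_n\to0$ does not depend on the mechanism, $e_\infty=0$, and
$$L:=\tfrac13u_0+\tfrac23U(\tfrac34)+\tfrac12\mathbb E[\mu\sigma]+\tfrac14\mathbb E[(q-q_n)^2]\ge0.\tag{5}$$

**Part (a).** Attaining $\Pi^*$ requires equality in (4), which determines the tolerant allocation. It also requires $L=0$, that is,
$$u_0=U(\tfrac34)=0,\qquad q=q^*,\qquad T=\tfrac34q^*\quad\text{almost everywhere}.$$
These conditions determine
$$U^*(\theta)=\theta\int_{3/4}^\theta\frac{T^*(s)}{s^2}\,ds.$$
Its derivative equals $5/12$ at $\theta=\frac34$ and has slope $\frac34(q^*)'/\theta=9/(8\theta^4)$, so it is the stated $x^*$.

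Furthermore,
$$\Big(\frac{x^*}{q^*}\Big)'=-\frac{(q^*)'\,U^*}{\theta\,(q^*)^2}<0\quad\text{for }\theta>\tfrac34.$$
The load $\alpha^*$ therefore increases strictly from $0$ to $5/36$, and the plans are feasible.

It remains to check IC. Within each group it follows from monotonicity and the envelope formula.

The tolerant group has utility $U_L(\theta)=\int_{3/4}^\theta(2s-\frac12)\,ds\ge\theta-\frac34$. A sensitive plan gives a tolerant consumer at most $\theta-\frac34$, because $T^*=\frac34q^*$ and $q^*\le1$.

Tolerant prices $T_L$ are at least $\frac34$ per unit of quality. A sensitive consumer values those fully advertised plans at no more than $\frac12$ per unit. Neither group deviates, and $\Pi^*$ is attained.

**Part (b).** In $\mathcal E_n$, offer the plans from part (a) together with the free plan $(0,1)$, and lower tolerant prices to $(1-\frac1n)T_L-\frac1n$.

Tolerant utility becomes $(1-\frac1n)U_L+\frac1n\ge U_L$, so tolerant types in $[\frac34,1]$ keep their plans. Those plans have $q\ge1$, so for $n\ge8$ they still give sensitive types in $[\frac34,1]$ negative utility. Types outside $[\frac34,1]$ have mass $O(1/n)$ and choose from a bounded menu. The supremum of profit is thus at least $\Pi^*-o(1)$.

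In any mechanism, IR bounds the profit from type $\theta$ by $\frac12(\theta+\frac12)^2+1$. Types outside $[\frac34,1]$ therefore contribute at most $O(1/n)$.

Suppose that, for infinitely many $n$, some mechanism ordered within the sensitive group comes within $1/n$ of the supremum. Along this sequence $L\to0$.

By (5), $u_0\to0$, $U(\frac34)\to0$, and $q\to q^*$ in $L^2$. Since $\mu$ is bounded away from zero on $[\frac34,\theta]$ for each $\theta<1$, we also have $T\to T^*$ in $L^1[\frac34,\theta]$. Consequently,
$$U(\theta)=\theta\Big[\tfrac43U(\tfrac34)+\int_{3/4}^\theta\frac{T(s)}{s^2}\,ds\Big]\longrightarrow U^*(\theta).$$
These utilities are convex and $U^*$ is differentiable, so their subgradients converge: $x\to x^*$ on $(\frac34,1)$.

Along a subsequence, $\alpha=2(1-x/q)$ then converges almost everywhere to $\alpha^*$. A limit of nonincreasing functions is nonincreasing, whereas $\alpha^*$ is strictly increasing. This contradiction completes the proof. ∎
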